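# A short proof of unique continuation for the tensor ray transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a compactly supported symmetric $m$-tensor distribution on $\mathbb R^n$, $n\ge2$. Let $N_m$ be the normal operator of the ray transform and $W$ the Saint-Venant operator. Agrawal, Krishnan and Sahoo proved that $f$ is a potential field if $Wf$ vanishes near a point and $N_mf$ vanishes to infinite order at that point. We give a short, self-contained proof that uses no inversion formula. It rests on the identity $N_0W^*W=c(-\Delta)^mN_m$, which follows from rotation invariance. The corresponding theorem for momentum ray transforms is a corollary.

## 1. The theorem and what is new

### Notation

Throughout, $n\ge2$, $\mathbb S$ is the unit sphere of $\mathbb R^n$, and repeated indices are summed. We write $\mathcal E'_m$ for the compactly supported symmetric $m$-tensor distributions with complex coefficients, and put $\mathcal E'_{-1}=\{0\}$. A *form* is a homogeneous polynomial. We identify $f\in\mathcal E'_m$ with the form in $\eta$
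$$f(x,\eta)=f_{i_1\dots i_m}(x)\,\eta_{i_1}\cdots\eta_{i_m}.$$
The symmetrized derivative is then $(dv)(x,\eta)=\eta\cdot\partial_xv(x,\eta)$. The Fourier transform $\hat\varphi(\xi)=\int e^{-\mathrm ix\cdot\xi}\varphi(x)\,dx$ acts in $x$ only.

The ray transform is $I_mf(x,\omega)=\int_{\mathbb R}f(x+t\omega,\omega)\,dt$, for $\omega\in\mathbb S$ and $x\perp\omega$. By polar coordinates, its normal operator $N_m=I_m^*I_m$ is the convolution
$$(N_mf)_{i_1\dots i_m}=f_{j_1\dots j_m}*\frac{2\,x_{i_1}\cdots x_{i_m}x_{j_1}\cdots x_{j_m}}{|x|^{2m+n-1}}.\tag{1}$$
This defines $N_m$ on $\mathcal E'_m$. The scalar operator $N_0$ acts on tensors componentwise.

For $a,b\in\mathbb R^n$, let $A=A_{a,b}$ be the skew-symmetric matrix $ab^T-ba^T$, so that
$$A\xi=(b\cdot\xi)a-(a\cdot\xi)b\in\xi^\perp .$$
The Saint-Venant operator is given by
$$W_{a,b}f=(A\partial)_{i_1}\cdots(A\partial)_{i_m}f_{i_1\dots i_m},\qquad\text{that is,}\qquad \widehat{W_{a,b}f}(\xi)=\mathrm i^m\hat f(\xi,A\xi).\tag{2}$$
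By the binomial theorem, this is the usual Saint-Venant tensor $Wf$ of [1, 9] evaluated on $a^{\otimes m}\otimes b^{\otimes m}$. Thus $Wf=0$ means that $W_{a,b}f=0$ for all $a,b$.

A distribution is *flat* at $x_0$ if it is smooth near $x_0$ and its derivatives of all orders $\ge0$ vanish at $x_0$.

**Theorem 1** (Agrawal–Krishnan–Sahoo [1, Theorem 2.1]). *Let $m\ge0$ and $f\in\mathcal E'_m$. Suppose that $Wf=0$ on an open set $U$ and that $N_mf$ is flat at some $x_0\in U$. Then $Wf=0$ on $\mathbb R^n$, and $f=dv$ for some $v\in\mathcal E'_{m-1}$ supported in the convex hull of $\operatorname{supp}f$.*

In [1] the local hypothesis is written $Rf|_U=0$. Here $Rf$ is the alternation of $\partial_{j_1}\cdots\partial_{j_m}f_{i_1\dots i_m}$ in each pair $(i_r,j_r)$. Since $A$ is skew-symmetric,
$$W_{a,b}f=A_{i_1j_1}\cdots A_{i_mj_m}(Rf)_{i_1j_1\dots i_mj_m}.\tag{3}$$
So that hypothesis implies ours.

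### Previous proofs

Ilmavirta and Mönkkönen proved the case $m=0$ in [4] and reduced the case $m=1$ to it in [5]. The proof for general $m$ in [1] rests on the formula
$$m!\,N_0Rf=\sum_{l=0}^{\lfloor m/2\rfloor}\frac{(-1)^l\,m!}{2^l\,l!\,(m-2l)!}\Big(\prod_{r=0}^{m-l-1}(n-1+2r)\Big)R(\mathsf i^l\mathsf j^lN_mf),$$
where $\mathsf j$ is the trace and $\mathsf i$ is its adjoint. It is derived from iterated John operators and a long induction for integration by parts on the sphere. The proof then quotes the scalar theorem of [4] and Sharafutdinov's description of the kernel of $W$ [9, Theorem 2.5.1]. Smoothness of $N_mf$ in $U$ is obtained from the solenoidal decomposition and an identity of Denisjuk [2].

Ilmavirta, Kow and Sahoo [3] later treated momentum transforms, including some fields without compact support. They use the momentum version of the formula above. Other explicit formulas recovering $Wf$ from $N_mf$ are due to Sharafutdinov [9, Theorem 2.12.3] and to Jathar, Kar, Krishnan and Sharafutdinov [7].

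### What is new

All these approaches solve for the Saint-Venant tensor in terms of the data. Our observation is that this inversion is unnecessary. We go in the easy direction and express $\Delta^mN_mf$ in terms of $Wf$ (Lemma 1). Positivity of $W^*W$ then takes the place of inversion. The identity contains a single constant, whose value is irrelevant. To my knowledge this argument is new.

We also prove the two results that [1] quotes (Lemmas 2 and 3). The whole proof therefore uses only basic distribution theory and invariant integration on the orthogonal group. It needs no John operators, trace expansions, solenoidal decomposition or induction on $m$.

Section 4 deduces the momentum theorem [1, Theorem 2.4], with vanishing of the data on an open set weakened to flatness at one point.

Several ingredients are known. The strategy of reducing to the scalar case comes from [5]. The symbol of $N_m$ is classical [9, Chapter 2]. The proof of Lemma 2 is the Kelvin transform argument of [4], an idea going back to Riesz [8]. Lemma 3 is Sharafutdinov's theorem, proved here by combining the standard half-line integral with polynomial interpolation.

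## 2. Proof of Theorem 1

Let $L=W^*W$, where the adjoint is taken using the inner product of $L^2(\mathbb S\times\mathbb S)$ in $(a,b)$. Explicitly,
$$(Lf)_{i_1\dots i_m}=(-1)^m\iint_{\mathbb S\times\mathbb S}(A\partial)_{i_1}\cdots(A\partial)_{i_m}W_{a,b}f\;da\,db .$$
This is a differential operator with constant coefficients, and $Lf=0$ on every open set where $Wf=0$. By (2),
$$\widehat{Lf}(\xi)=\iint_{\mathbb S\times\mathbb S}(A\xi)^{\otimes m}\,\hat f(\xi,A\xi)\,da\,db.\tag{4}$$

**Lemma 1.** *There is $c=c(m,n)>0$ such that $N_0Lf=c\,(-\Delta)^mN_mf$ for all $f\in\mathcal E'_m$.*

**Lemma 2.** *If $g\in\mathcal E'_0$ vanishes near $x_0$ and $N_0g$ is flat at $x_0$, then $g=0$.*

**Lemma 3.** *If $f\in\mathcal E'_m$ and $Wf=0$ on $\mathbb R^n$, then $f=dv$ for some $v\in\mathcal E'_{m-1}$ supported in the convex hull of $\operatorname{supp}f$.*

**Proof of Theorem 1.** The field $Lf$ has compact support and vanishes on $U$. By Lemma 1, $N_0Lf$ is flat at $x_0$. Lemma 2, applied to each component, gives $Lf=0$. Contracting (4) with $\overline{\hat f(\xi)}$ yields
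$$\iint_{\mathbb S\times\mathbb S}|\hat f(\xi,A\xi)|^2\,da\,db=0\qquad\text{for all }\xi\in\mathbb R^n.$$
The integrand is continuous, so it vanishes. By (2), $W_{a,b}f=0$ for unit vectors $a,b$, and hence for all $a,b$ by homogeneity. Lemma 3 finishes the proof. ∎

*Remark.* The smoothness included in the word "flat" is automatic. If $Wf=0$ on $U$, then $Lf=0$ on $U$, so $N_0Lf$ is smooth there. By Lemma 1 and elliptic regularity for $\Delta^m$, so is $N_mf$.

## 3. Proofs of the lemmas

### Proof of Lemma 1

For $\xi\ne0$, give $\mathbb S_\xi=\mathbb S\cap\xi^\perp$ its surface measure, which is counting measure if $n=2$. Let $\sigma$ be its total mass. For a form $p$ of degree $2m$, let $M_p(\xi)$ be the mean of $p$ over $\mathbb S_\xi$, and put $k_p(x)=2p(x)|x|^{1-n-2m}$. We claim that
$$\widehat{k_p}(\xi)=\frac{2\pi\sigma}{|\xi|}\,M_p(\xi),\tag{5}$$
$$\iint_{\mathbb S\times\mathbb S}p(A\xi)\,da\,db=c\,|\xi|^{2m}M_p(\xi),\tag{6}$$
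where $c>0$ does not depend on $p$. Formula (5) is an identity of tempered distributions. Its right side is locally integrable because $n\ge2$.

These two formulas prove the lemma. By (5) with $m=0$, the Fourier multiplier of $N_0$ is $2\pi\sigma/|\xi|$. Take $p(x)=x_{i_1}\cdots x_{i_m}x_{j_1}\cdots x_{j_m}$. By (1) and (4)–(6), the corresponding entries of the matrix multipliers of $N_0L$ and of $c(-\Delta)^mN_m$ both equal $2\pi\sigma c\,|\xi|^{2m-1}M_p(\xi)$.

*Proof of (5).* Let $\varphi$ be a Schwartz function. Polar coordinates, the evenness of $p$ and one-dimensional Fourier inversion give
$$\begin{aligned}\int k_p\,\hat\varphi\,dx&=\int_{\mathbb S}p(\omega)\int_{\mathbb R}\hat\varphi(t\omega)\,dt\,d\omega=2\pi\int_{\mathbb S}p(\omega)\int_{\omega^\perp}\varphi(y)\,dy\,d\omega\\&=2\pi\int_0^\infty r^{n-2}\int_{\mathbb S}\int_{\mathbb S_\omega}p(\omega)\varphi(r\theta)\,d\theta\,d\omega\,dr .\end{aligned}$$
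We may replace $\int_{\mathbb S}\int_{\mathbb S_\omega}d\theta\,d\omega$ by $\int_{\mathbb S}\int_{\mathbb S_\theta}d\omega\,d\theta$. Indeed, both are $O(n)$-invariant measures of the same mass on the set of orthonormal pairs, on which $O(n)$ acts transitively. The result is $2\pi\sigma\int|\xi|^{-1}M_p(\xi)\varphi(\xi)\,d\xi$.

*Proof of (6).* For $Q\in O(n)$, the substitution $(a,b)\mapsto(Qa,Qb)$ preserves $da\,db$ and replaces $A$ by $QAQ^T$. Hence $\iint|A\xi|^{2m}\,da\,db$ is a radial function of $\xi$. By homogeneity it equals $c|\xi|^{2m}$, and $c>0$ because $n\ge2$.

If $Q\xi=\xi$, the same substitution gives
$$\iint p(A\xi)\,da\,db=\iint p(QA\xi)\,da\,db .$$
Average this over the group of all such $Q$, which acts transitively on $\mathbb S_\xi$. Since $A\xi\in\xi^\perp$, the average of $p(QA\xi)$ is $|A\xi|^{2m}M_p(\xi)$. This gives (6). ∎

### Proof of Lemma 2

Take $x_0=0$. Let $V$ be the span of $|y|^{1-n}$ and all its derivatives on $\mathbb R^n\setminus\{0\}$. For $x$ near $0$ we have $N_0g(x)=2\langle g,|x-\cdot|^{1-n}\rangle$. Differentiating at $x=0$ shows that $g$ annihilates $V$.

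We claim that
$$y^\alpha|y|^{-s}\in V\qquad\text{whenever } s=n-1+2k\text{ with an integer }k\ge|\alpha|.$$
For $\alpha=0$ this follows by iterating $\Delta|y|^{-s}=s(s+2-n)|y|^{-s-2}$, whose coefficient is positive for $s\ge n-1$. The general case follows by induction on $|\alpha|$ from
$$s\,y_jy^\alpha|y|^{-s-2}=(\partial_jy^\alpha)\,|y|^{-s}-\partial_j\big(y^\alpha|y|^{-s}\big).$$

Taking $k=|\alpha|$, we see that the compactly supported distribution
$$\varphi\longmapsto\big\langle g,\ |y|^{1-n}\varphi\big(y/|y|^2\big)\big\rangle$$
annihilates every monomial. Its Fourier transform is entire and has zero Taylor series, so this distribution is zero. The map $y\mapsto y/|y|^2$ is a diffeomorphism of $\mathbb R^n\setminus\{0\}$, and $g$ vanishes near $0$. Hence $g=0$. ∎

### Proof of Lemma 3

For $m=0$, $W$ is the identity and there is nothing to prove. Let $m\ge1$, and let $K$ be the convex hull of $\operatorname{supp}f$.

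If $\xi\cdot\eta=0$, then $A_{\eta,\xi}\,\xi=|\xi|^2\eta$. So (2) gives
$$\hat f(\xi,\eta)=0\qquad\text{whenever }\xi\cdot\eta=0,\tag{7}$$
where the case $\xi=0$ follows by continuity within $\eta^\perp\neq\{0\}$. A form vanishing on a hyperplane is divisible by the linear form defining it. Hence, for each $\xi\ne0$, there is a form $q_\xi$ of degree $m-1$ with
$$\hat f(\xi,\eta)=\mathrm i(\xi\cdot\eta)\,q_\xi(\eta).\tag{8}$$

Fix $\eta\ne0$ and define the scalar distributions
$$v_\eta^\pm=\int_0^{\pm\infty}f(\cdot-t\eta,\eta)\,dt .$$
These make sense because, against any test function, the integrand vanishes for large $|t|$. Both solve $\eta\cdot\partial v_\eta^\pm=f(\cdot,\eta)$, and $\operatorname{supp}v_\eta^\pm\subset K\pm[0,\infty)\eta$.

Their difference is the convolution of $f(\cdot,\eta)$ with the measure $dt$ on the line $\mathbb R\eta$. The Fourier transform of that measure is a multiple of Lebesgue measure on $\eta^\perp$, so the difference is zero by (7). Thus $v_\eta:=v_\eta^+=v_\eta^-$ is supported in
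$$(K+[0,\infty)\eta)\cap(K-[0,\infty)\eta),$$
which equals $K$ by convexity. By (8), $\hat v_\eta(\xi)=q_\xi(\eta)$ whenever $\xi\cdot\eta\ne0$.

Evaluations at nonzero vectors span the dual of the space of forms of degree $m-1$. Choose a basis of such evaluations, at $\eta_1,\dots,\eta_r$, and let $p_1,\dots,p_r$ be the dual basis of forms. Then $q=\sum_jq(\eta_j)p_j$ for every form $q$ of degree $m-1$. Define
$$v(x,\eta)=\sum_{j=1}^rv_{\eta_j}(x)\,p_j(\eta).$$
Then $v\in\mathcal E'_{m-1}$ is supported in $K$, and $\hat v(\xi,\cdot)=q_\xi$ for all $\xi$ outside the hyperplanes $\eta_j^\perp$. By (8), $\widehat{dv}=\hat f$ almost everywhere, so $dv=f$. ∎

This completes the proof of Theorem 1.

## 4. Two consequences

The first is the tensor version of a result of Ilmavirta and Mönkkönen [6] for functions and vector fields.

**Corollary 2.** *Theorem 1 remains true if the hypothesis $Wf|_U=0$ is replaced by $P(\partial)Wf|_U=0$ for some nonzero polynomial $P$.*

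*Proof.* Since $P(\partial)$ commutes with $W$ and $N_m$, Theorem 1 applies to $P(\partial)f$. It gives $P(\partial)Wf=0$ on $\mathbb R^n$. The continuous function $\widehat{Wf}$ therefore vanishes on the dense set where $P(\mathrm i\xi)\ne0$. So $Wf=0$, and Lemma 3 applies. ∎

The momentum ray transforms and their normal operators are
$$I_m^\ell f(x,\omega)=\int_{\mathbb R}t^\ell f(x+t\omega,\omega)\,dt\quad(\omega\in\mathbb S,\ x\perp\omega),\qquad N_m^\ell=(I_m^\ell)^*I_m^\ell .$$
They extend to $\mathcal E'_m$ by duality. Write $f^{i_1\dots i_k}\in\mathcal E'_{m-k}$ for the field obtained by freezing $k$ indices of $f$. The generalized Saint-Venant tensor $R^kf$ of [1] is the collection of all the tensors $R(f^{i_1\dots i_k})$.

**Corollary 3.** *Let $0\le k\le m$ and $f\in\mathcal E'_m$. Suppose that $R^kf=0$ on an open set $U$ and that $N_m^0f,\dots,N_m^kf$ are flat at some $x_0\in U$. Then $f=d^{k+1}v$ for some $v\in\mathcal E'_{m-k-1}$ supported in the convex hull $K$ of $\operatorname{supp}f$.*

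In [1, Theorem 2.4] the data are assumed to vanish on all of $U$. The main theorem of [3] assumes only flatness, but is stated for locally square integrable fields. It also covers some fields without compact support, which we do not treat.

*Proof.* Suppose that $0\le\ell\le k$ and $f=d^\ell u$, with $u\in\mathcal E'_{m-\ell}$ supported in $K$. This holds for $\ell=0$. We show that $u$ satisfies the hypotheses of Corollary 2. Then $u=du'$ with $u'$ supported in $K$, and induction on $\ell$ finishes the proof.

Integration by parts in $t$ gives $I_m^\ell d^\ell=(-1)^\ell\ell!\,I_{m-\ell}$, first on test fields and then by continuity on $\mathcal E'_{m-\ell}$. Composing this identity with its adjoint gives, as in [3, Section 2],
$$(d^*)^\ell N_m^\ell f=(\ell!)^2N_{m-\ell}u .$$
Since $d^*$ is a differential operator, $N_{m-\ell}u$ is flat at $x_0$.

Let $h=f^{1\dots1}$, with $\ell$ frozen indices. By (2), (3) and the hypothesis,
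$$W_{a,b}h=(A\partial)_{i_{\ell+1}}\cdots(A\partial)_{i_k}W_{a,b}f^{1\dots1\,i_{\ell+1}\dots i_k}=0\quad\text{on }U.$$
Differentiate $\hat f(\xi,\eta)=(\mathrm i\xi\cdot\eta)^\ell\hat u(\xi,\eta)$ exactly $\ell$ times in the first coordinate of $\eta$, and set $\eta=A\xi$. Since $\xi\cdot A\xi=0$, we obtain
$$\frac{m!}{(m-\ell)!}\,\hat h(\xi,A\xi)=\ell!\,(\mathrm i\xi_1)^\ell\,\hat u(\xi,A\xi).$$
Hence $\partial_1^\ell Wu=\binom m\ell Wh=0$ on $U$, as required. ∎
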